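\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the phase transition in the\\ Erd\H{o}s--R\'enyi process with special vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Logan, Molloy and Pra\l{}at studied the random graph process on $n$ vertices in which $k$ special vertices must stay in different components, and found a phase transition near $k=n^{1/3}$. We give a short proof of their theorem that uses no results on random graphs: the growth of the special components is read off from the records of one random sequence. The proof improves all of their bounds on the largest component. It also gives the exact threshold, which is due to Addario-Berry and Barrett.
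\end{abstract}

\section{Introduction}

In the \emph{random graph process} of \citet{ER}, the edges of the complete graph on $n$ vertices arrive in a uniformly random order. Motivated by a greedy algorithm for the multiway cut problem, \citet{LMP} introduced a constrained version in which $k$ vertices are special and an edge is refused if it would create a path between two of them. They proved, with explicit bounds, that the largest final component has size $n-o(n)$ if $k\ll n^{1/3}$, and size $o(n)$ if $k\gg n^{1/3}(\log n)^{4/3}(\log\log n)^{1/3}$. Their proof rests on the estimates of \citet{Luczak} for near-critical components and of \citet{JL} for the susceptibility. These are followed by a phase-by-phase analysis of an urn.

\citet{AB} viewed the process as invasion percolation from $k$ sources, and showed that $k\gg n^{1/3}$ already suffices for the conclusion $o(n)$. Their argument gives no rate. It combines the scaling limit of critical random graphs \citep{Aldous}, structural results on the random minimum spanning tree \citep{ABGM}, and the analysis of a fragmentation process on random trees.

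\medskip

We prove both results, with better bounds, from one observation. Let $\xi_k,\dots,\xi_{n-1}$ be independent exponential random variables. Then the values below $n$ taken by the total size of the special components are distributed exactly as the indices $s$ at which
\[
\frac1s\left(\frac{\xi_k}{n-k}+\dots+\frac{\xi_s}{n-s}\right)
\]
sets a new record. For small $k$ there is one very long gap between records, and for large $k$ all gaps are relatively short. The only theorems we quote are the maximal inequality for supermartingales and the limit law for the maximum of a random walk. Bounded $k$ and $k$ close to $n$ need no separate treatment.

Two ideas come from earlier work. The description of the competition between special components as an urn, in which each share is a martingale, is due to \citet{LMP}. The description by records is a variant of known encodings. Measuring time by accumulated exposure goes back to the construction of epidemics by \citet{Sellke}, and walks that encode the random graph at all times at once appear in \citet{BM16}, \citet{MR} and \citet{Limic}; see also \citet{BM23} for the minimum spanning tree. We prove the version we need from scratch.

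\medskip

Section~\ref{sec:def} contains the definitions and the statements. The description by records is established in Section~\ref{sec:ponds}, and Section~\ref{sec:tools} collects the estimates for the random walk and the urn. We treat $k\ll n^{1/3}$ in Section~\ref{sec:small} and $k\gg n^{1/3}$ in Section~\ref{sec:large}, and close with two questions in Section~\ref{sec:remarks}.

\section{Definitions and main results}\label{sec:def}

\subsection{$k$-process}

Fix $n$ vertices, of which $k=k(n)\ge1$ are \emph{special}. The \emph{$k$-process} starts with no edges and examines all pairs of vertices in a uniformly random order. Each pair is added as an edge unless this would place two special vertices in one component. A component is \emph{special} if it contains a special vertex.

The final graph is a disjoint union of $k$ cliques. Let $L=L(n,k)$ be the size of the largest one and let $M=M(n,k)$ be the final number of edges. Clearly
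\begin{equation}\label{eq:M}
\binom L2\le M\le \frac{nL}{2}.
\end{equation}

\subsection{Asymptotics}

All limits are taken as $n\to\infty$, and $n$ is assumed large where necessary. Both $f\ll g$ and $g\gg f$ mean $f/g\to0$, and $f\sim g$ means $f/g\to1$. An event holds \emph{a.a.s.}\ if its probability is $1-o(1)$. Logarithms are natural, and exponential random variables have mean $1$ unless stated otherwise.

\subsection{Results}

\begin{theorem}\label{thm:main}
For any function $\omega=\omega(n)\to\infty$, the following hold a.a.s.
\begin{itemize}
\item[(a)] If $k\ll n^{1/3}$, then $L\ge n-\omega k^3$.
\item[(b)] If $n^{1/3}\ll k\le n$, then $L\le \omega\,(n/k)^{3/2}\log(k^3/n)$.
\end{itemize}
\end{theorem}

Letting $\omega$ grow slowly, we get $L\sim n$ for $k\ll n^{1/3}$ and $L=o(n)$ for $k\gg n^{1/3}$. This is the theorem of \citet{AB}. The main theorem of \citet{LMP} also follows in full.

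\begin{corollary}\label{cor:LMP}
If $\omega\to\infty$ sufficiently slowly, then the following hold a.a.s.
\begin{itemize}
\item[(a)] If $k\ll n^{1/3}$, then $L=n-O(k^3\omega\log(n^{1/3}/k))\sim n$ and $M\sim\binom{n-k+1}{2}\sim n^2/2$.
\item[(b)] If $n^{1/3}(\log n)^{4/3}(\log\log n)^{1/3}\ll k\ll n/\log n$, then both $L$ and $M/n$ are
\[
O\left(\left(\frac{n\log(k/n^{1/3})\log^4n}{k^3}\right)^{1/2}n\right)=o(n).
\]
\item[(c)] If $n/(\omega\log n)\le k\le n$, then both $L$ and $M/n$ are $O(\omega^{3/2}\log^4n)=o(n)$.
\end{itemize}
\end{corollary}

\begin{proof}
By~\eqref{eq:M}, only $L$ needs attention. Part~(a) follows from Theorem~\ref{thm:main}(a). Theorem~\ref{thm:main}(b), with $\log n$ in the role of $\omega$, gives $L\le2(n/k)^{3/2}\log^2n$. This implies~(b), and in the range of~(c) it gives $L\le2\omega^{3/2}\log^{7/2}n$.
\end{proof}

The case $k=n$ is trivial, so from now on $k<n$.

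\section{Ponds and records}\label{sec:ponds}

Give the pairs $uv$ independent exponential \emph{arrival times} $w(uv)$, and run the $k$-process in order of arrival. We ignore ties, which have probability zero. Let $G_t$ be the graph of all pairs that have arrived by time $t$, accepted or not, and let $S_t$ be the set of vertices connected in $G_t$ to a special vertex. Every pair refused by time $t$ has both ends in $S_t$. Hence, at time $t$, the special components of the $k$-process partition $S_t$, and its other components are components of $G_t$.

The set $S_t$ grows when an edge attaches a non-special component to a special one. Borrowing a term from invasion percolation, we call the component so absorbed a \emph{pond}. Let
\[
k=s_0<s_1<\dots<s_\ell=n
\]
be the successive values of $|S_t|$, so that the $j$th pond has $s_j-s_{j-1}$ vertices.

Given $\xi=(\xi_k,\dots,\xi_{n-1})$, define for $k\le s<n$
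\begin{equation}\label{eq:def}
\Gamma_s=\sum_{i=k}^s\xi_i,\qquad W_s=\sum_{i=k}^s\frac{\xi_i}{n-i},\qquad T_s=\frac{W_s}{s}.
\end{equation}
For $s<k$ we set $\Gamma_s=W_s=0$. Call $s$ a \emph{record} if $T_s>T_i$ for all $k\le i<s$.

\begin{lemma}\label{lem:records}
The $k$-process can be coupled with independent exponential random variables $\xi_k,\dots,\xi_{n-1}$ so that:
\begin{itemize}
\item[(a)] the records are exactly $s_0,\dots,s_{\ell-1}$;
\item[(b)] given $\xi$ and the destinations of the earlier ponds, each pond joins a special component chosen with probability proportional to its current size.
\end{itemize}
\end{lemma}

\begin{proof}
We expose the arrival times by a search. Initially the special vertices are \emph{found}. Each vertex receives a \emph{clock}, set to $0$, when it is found. Whenever the clock of $u$ reaches $w(uv)$ for a vertex $v$ not yet found, $v$ is found \emph{from} $u$. Writing $t$ for the largest current reading, we run the clocks as follows.
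\begin{itemize}
\item[(i)] If all clocks show $t$, they all advance at the same speed.
\item[(ii)] Otherwise, only the oldest clock showing less than $t$ advances.
\end{itemize}
The speeds always sum to $1$. Let $W_s$ be the sum of the readings when the $(s+1)$st vertex is found, and put $\xi_s=(n-s)(W_s-W_{s-1})$, in agreement with~\eqref{eq:def}.

When all clocks show $t$, the set of found vertices is $S_t$: it is contained in $S_t$, and no edge of $G_t$ leaves it. So a vertex found from $u$ under rule~(i) starts a new pond, which joins the component of $u$. The rest of this pond is then found under rule~(ii), while $t$ stays fixed.

Suppose that the $(s+1)$st vertex is found under rule~(i). Then $T_s$, the average of the $s$ readings, equals $t$. This exceeds every reading at an earlier discovery, so $s$ is a record. If instead it is found under rule~(ii), then $T_s\le t=T_a$, where $a<s$ vertices had been found before the current pond. So $s$ is not a record. This proves~(a).

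Now condition on the search up to the moment when $s$ vertices have been found, and let $h(u)$ be the reading of $u$ at that moment. By lack of memory, the differences $w(uv)-h(u)$, for $u$ found and $v$ not found, are independent exponentials. Until the next discovery the clocks follow a known schedule, and a clock running at speed $\sigma$ makes a discovery at rate $\sigma(n-s)$. The total rate is $n-s$, so $\xi_s$ is exponential and independent of the past.

Number the vertices in the order they are found. If the next discovery occurs under rule~(i), let $J_s$ be the number of the vertex that makes it. Otherwise choose $J_s$ uniformly from $\{1,\dots,s\}$ using fresh randomness. Since the speeds in rule~(i) are equal, $J_s$ is uniform on $\{1,\dots,s\}$ given the past and $\xi_s$. Thus all the variables $\xi_s$ and $J_s$ are independent. The $j$th pond joins the component of vertex number $J_{s_{j-1}}$, and $\xi$ determines $s_0,\dots,s_\ell$ by~(a). This proves~(b).
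\end{proof}

\section{Concentration tools}\label{sec:tools}

We need two standard facts about random walks.

\begin{lemma}\label{lem:walk}
Let $Z_d=\sum_{i=1}^d(\eta_i-1)$, where $\eta_1,\eta_2,\dots$ are independent exponentials.
\begin{itemize}
\item[(a)] For $0<\theta\le1/2$ and $x\ge0$,
\[
\Pr(Z_d\ge\theta d+x\text{ for some }d\ge0)\le e^{-\theta x},
\]
and the same holds for $-Z_d$.
\item[(b)] If $N\to\infty$ and $0\le x\ll\sqrt N$, then a.a.s.\ $Z_d\ge x$ for some $d\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\E e^{\pm\theta(\eta_i-1)}=e^{\mp\theta}/(1\mp\theta)\le e^{\theta^2}$. So $\exp(\pm\theta Z_d-\theta^2d)$ is a nonnegative supermartingale starting at $1$. By the maximal inequality, it ever reaches $e^{\theta x}$ with probability at most $e^{-\theta x}$, which is~(a). Part~(b) follows from the theorem of \citet{EK}: for independent, identically distributed steps of mean $0$ and variance $1$, the variable $N^{-1/2}\max_{d\le N}Z_d$ converges in distribution to the absolute value of a standard normal.
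\end{proof}

\subsection{The rich-get-richer process}

In this subsection we condition on $\xi$, so the pond sizes are fixed. Define
\[
\delta_j=\frac{s_j-s_{j-1}}{s_j}\qquad\text{and}\qquad\varphi(z)=e^z-1-z.
\]
Fix a special vertex. Its \emph{share} $p_j$ is the size of its component after $j$ ponds, divided by $s_j$. Then $p_0=1/k$ and, by Lemma~\ref{lem:records}(b),
\begin{equation}\label{eq:urn}
p_j=(1-\delta_j)p_{j-1}+\delta_jB_j,
\end{equation}
where $B_j$ is Bernoulli$(p_{j-1})$ given the past. In particular, $p_j$ is a martingale. The next lemma says that if the ponds are small, then no share becomes large.

\begin{lemma}\label{lem:urn}
If $1<\mu\le k$ and $\sum_{j=1}^\ell\varphi(\mu\delta_j)\le\mu/2$, then
\[
\Pr\left(L\ge\frac{4n\log\mu}{\mu}\;\Big|\;\xi\right)\le\frac{2\mu}{\mu^2-1}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_j=\mu-\sum_{i\le j}\varphi(\mu\delta_i)$, so that $\mu/2\le\lambda_j\le\mu$. By~\eqref{eq:urn}, the expectation of $e^{\lambda_jp_j}$ given the past is
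\[
e^{\lambda_j(1-\delta_j)p_{j-1}}\left(1+p_{j-1}(e^{\lambda_j\delta_j}-1)\right)
\le e^{(\lambda_j+\varphi(\lambda_j\delta_j))p_{j-1}}\le e^{\lambda_{j-1}p_{j-1}}.
\]
Therefore $\E e^{\mu p_\ell/2}\le e^{\mu/k}\le1+2\mu/k$. Summing the nonnegative variables $e^{\mu p_\ell/2}-1$ over the $k$ special vertices gives $\E[e^{\mu L/(2n)}-1]\le2\mu$. Now apply Markov's inequality.
\end{proof}

\section{One pond decides the outcome: $k\ll n^{1/3}$}\label{sec:small}

We show that a single pond takes $|S_t|$ from at most about $k^2$ to at least about $n/k$. The special vertex that receives it then keeps its lead.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Decreasing $\omega$ if necessary, assume that $\omega k^3\le n$. Define
\[
A=\lfloor(\omega/64)^{1/5}\rfloor,\qquad\theta=\frac1{4Ak},\qquad x=\frac{A}{\theta^2},\qquad y=\theta n.
\]
Then $A\to\infty$ and
\begin{equation}\label{eq:xy}
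\frac xy=\frac{64A^4k^3}{n}\le\frac{\omega k^3}{An},
\end{equation}
so $Ak^2<x<y<n$. We will use the bounds $\Gamma_s/n\le W_s\le\Gamma_s/(n-s)$.

By Lemma~\ref{lem:walk}(b), a.a.s.\ the walk $\Gamma_s-(s-k+1)$ reaches $2k$ within $(A-1)k^2$ steps. So there is an index $a\le Ak^2$ with $\Gamma_a\ge a+k$, and
\[
nT_a\ge1+k/a\ge1+4\theta.
\]
By Lemma~\ref{lem:walk}(a), with probability at least $1-e^{-A}$ we have $\Gamma_s\le(1+\theta)s+A/\theta$ for all $s$. Since $A/\theta=\theta x$ and $\theta\le1/4$, this gives
\[
nT_s\le\frac{1+2\theta}{1-\theta}\le1+4\theta\qquad\text{for all }x\le s\le y.
\]
Thus a.a.s.\ there is no record in $[x,y]$.

Condition on any $\xi$ with this property. By Lemma~\ref{lem:records}(a), there is a $j$ with $s_{j-1}<x$ and $s_j>y$. The special vertex that receives the $j$th pond has share $p_j\ge\delta_j\ge1-x/y$. From then on its share is a martingale, so $\E[n-L\mid\xi]\le nx/y\le\omega k^3/A$ by~\eqref{eq:xy}. By Markov's inequality, $n-L>\omega k^3$ has conditional probability at most $1/A=o(1)$.
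\end{proof}

\section{No pond is large enough to matter: $k\gg n^{1/3}$}\label{sec:large}

Throughout this section, let
\[
\rho=\sqrt{k/n},\qquad\kappa=\rho k=\sqrt{k^3/n},\qquad b_s=k+\rho s,\qquad\eps_s=\frac{b_s}{8s}.
\]
Then $\kappa\to\infty$ and $\kappa\le k$. For $s\ge k$, the sequence $\eps_s$ is decreasing and at most $1/4$.

\subsection{Every pond is subcritical}

A pond that starts at the record $s$ is explored at time $T_s$ among $n-s$ vertices, so $(n-s)T_s$ plays the role of its branching factor. We first show that this quantity stays below $1$.

\begin{lemma}\label{lem:sub}
A.a.s.\ $(n-s)T_s\le1-\eps_s$ for all $k\le s<n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:walk}(a) with $\theta=\rho/12$ and $x=k/12$. With probability at least $1-2e^{-\kappa/144}$,
\[
|\Gamma_s-(s-k+1)|\le b_s/12\qquad\text{for all }k\le s<n.
\]
It follows that $\Gamma_{\lfloor s/2\rfloor}\ge s/2-k-b_s/12$; this is trivial when $\lfloor s/2\rfloor<k$. The coefficient of $\xi_i$ in $(n-s)W_s$ is $1-\frac{s-i}{n-i}$. It is at most $1$, and at most $1-\frac s{2n}$ when $i\le s/2$. Using $\frac{s}{2n}\le\frac12$, we get
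\[
(n-s)W_s\le\Gamma_s-\frac{s}{2n}\Gamma_{\lfloor s/2\rfloor}
\le s-\left(\frac k2+\frac{s^2}{4n}-1\right)+\frac{b_s}{8}.
\]
Since $\frac k{16}+\frac{s^2}{4n}\ge\frac{\rho s}4$, the bracket is at least $b_s/4$ once $k\ge6$. So $(n-s)W_s\le s-b_s/8$, and we divide by $s$.
\end{proof}

\subsection{Adding up the ponds}

We can now verify the hypothesis of Lemma~\ref{lem:urn}.

\begin{lemma}\label{lem:sum}
If $0<\mu\ll\kappa$, then a.a.s.\ $\sum_{j=1}^\ell\varphi(\mu\delta_j)\le\mu/2$.
\end{lemma}

\begin{proof}
A long pond forces a long stretch of $\xi$ with a small average. To measure such stretches, let $D_s$ be the largest $d\in\{0,\dots,s-k\}$ such that $\xi_{s-d+1}+\dots+\xi_s\le(1-\eps_s)d$, and let
\[
R_s=\frac\mu s\left(e^{\mu(D_s+1)/s}-1\right).
\]

Assume the conclusion of Lemma~\ref{lem:sub}, and consider the $j$th pond. Let $a=s_{j-1}$ and $a\le s<s_j$. As $a$ is the last record up to $s$, we have $T_s\le T_a$, and so $W_s-W_a\le(s-a)T_a$. Hence
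\[
\xi_{a+1}+\dots+\xi_s\le(n-a)(W_s-W_a)\le(1-\eps_a)(s-a)\le(1-\eps_s)(s-a),
\]
which shows that $D_s\ge s-a$. Since $\varphi(0)=0$ and $\varphi'(z)=e^z-1$ is increasing,
\[
\varphi(\mu\delta_j)\le\sum_{s=a}^{s_j-1}\frac{\mu}{s_j}\left(e^{\mu(s-a+1)/s_j}-1\right)\le\sum_{s=a}^{s_j-1}R_s.
\]
So a.a.s.\ $\sum_j\varphi(\mu\delta_j)\le\sum_{s=k}^{n-1}R_s$. By Markov's inequality, it suffices to show that the last sum has (unconditional) expectation $o(\mu)$.

If $D_s\ge x$, then $d=D_s$ satisfies $d-(\xi_{s-d+1}+\dots+\xi_s)\ge\eps_sd/2+\eps_sx/2$. Lemma~\ref{lem:walk}(a), applied to $\xi_s,\xi_{s-1},\dots$, therefore gives $\Pr(D_s\ge x)\le e^{-\eps_s^2x/4}$ for all $x\ge0$. In other words, $D_s$ is stochastically dominated by an exponential variable of mean $4/\eps_s^2$. From $b_s^2\ge4\kappa s$ we get
\[
\frac\mu s\le\frac{\mu}{s\eps_s^2}\le\frac{16\mu}{\kappa}=o(1).
\]
So, uniformly in $s$,
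\[
\E R_s\le\frac\mu s\left(\frac{e^{\mu/s}}{1-4\mu/(s\eps_s^2)}-1\right)
=O\left(\frac{\mu^2}{s^2\eps_s^2}\right)=O\left(\frac{\mu^2}{b_s^2}\right).
\]
Finally, $\sum_{s\ge1}b_s^{-2}\le\int_0^\infty(k+\rho z)^{-2}\,dz=1/\kappa$. Hence $\sum_s\E R_s=O(\mu^2/\kappa)=o(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Decreasing $\omega$ if necessary, assume that $\omega\le\sqrt\kappa$, and take $\mu=2\kappa/\omega$. Then $1\ll\mu\ll\kappa\le k$. By Lemmas~\ref{lem:sum} and~\ref{lem:urn}, a.a.s.
\[
L\le\frac{4n\log\mu}{\mu}\le\frac{2\omega n\log\kappa}{\kappa}=\omega\,(n/k)^{3/2}\log(k^3/n).\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The bounds in Theorem~\ref{thm:main} are one-sided. We expect that $n-L$ is of order $k^3$ when $2\le k\ll n^{1/3}$, and that $L$ is of order $(n/k)^{3/2}\log(k^3/n)$ when $n^{1/3}\ll k\le n/2$, but we have not proved the matching bounds.

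For $k\sim cn^{1/3}$ with $c>0$ fixed, \citet{AB} conjecture that $L/n$ has a non-degenerate limit distribution. Lemma~\ref{lem:records} is exact for all $n$ and $k$, so it may be useful there too. It suggests that the limit comes from the urn~\eqref{eq:urn} driven by the records of $(B(z)-c)/z+z/2$, where $B$ is a standard Brownian motion. We do not pursue this here.

\begin{thebibliography}{99}

\bibitem[Addario-Berry and Barrett(2022)]{AB}
Addario-Berry, L. and Barrett, J. (2022).
\newblock Multi-source invasion percolation on the complete graph.
\newblock arXiv:2208.06509.

\bibitem[Addario-Berry et~al.(2017)]{ABGM}
Addario-Berry, L., Broutin, N., Goldschmidt, C., and Miermont, G. (2017).
\newblock The scaling limit of the minimum spanning tree of the complete graph.
\newblock {\em Annals of Probability}, 45:3075--3144.

\bibitem[Aldous(1997)]{Aldous}
Aldous, D. (1997).
\newblock Brownian excursions, critical random graphs and the multiplicative coalescent.
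\newblock {\em Annals of Probability}, 25:812--854.

\bibitem[Broutin and Marckert(2016)]{BM16}
Broutin, N. and Marckert, J.-F. (2016).
\newblock A new encoding of coalescent processes: applications to the additive and multiplicative cases.
\newblock {\em Probability Theory and Related Fields}, 166:515--552.

\bibitem[Broutin and Marckert(2023)]{BM23}
Broutin, N. and Marckert, J.-F. (2023).
\newblock Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree.
\newblock arXiv:2307.12260.

\bibitem[Erd\H{o}s and Kac(1946)]{EK}
Erd\H{o}s, P. and Kac, M. (1946).
\newblock On certain limit theorems of the theory of probability.
\newblock {\em Bulletin of the American Mathematical Society}, 52:292--302.

\bibitem[Erd\H{o}s and R\'enyi(1959)]{ER}
Erd\H{o}s, P. and R\'enyi, A. (1959).
\newblock On random graphs I.
\newblock {\em Publicationes Mathematicae}, 6:290--297.

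\bibitem[Janson and Luczak(2008)]{JL}
Janson, S. and Luczak, M. (2008).
\newblock Susceptibility in subcritical random graphs.
\newblock {\em Journal of Mathematical Physics}, 49:125207.

\bibitem[Limic(2019)]{Limic}
Limic, V. (2019).
\newblock The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes.
\newblock {\em Bernoulli}, 25:2479--2507.

\bibitem[Logan et~al.(2018)]{LMP}
Logan, A., Molloy, M., and Pra\l{}at, P. (2018).
\newblock A variant of the Erd\H{o}s--R\'enyi random graph process.
\newblock arXiv:1806.10975.

\bibitem[{\L}uczak(1990)]{Luczak}
{\L}uczak, T. (1990).
\newblock Component behavior near the critical point of the random graph process.
\newblock {\em Random Structures and Algorithms}, 1:287--310.

\bibitem[Martin and R\'ath(2017)]{MR}
Martin, J. and R\'ath, B. (2017).
\newblock Rigid representations of the multiplicative coalescent with linear deletion.
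\newblock {\em Electronic Journal of Probability}, 22, paper 83.

\bibitem[Sellke(1983)]{Sellke}
Sellke, T. (1983).
\newblock On the asymptotic distribution of the size of a stochastic epidemic.
\newblock {\em Journal of Applied Probability}, 20:390--394.

\end{thebibliography}

\end{document}
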